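# A Short Proof of Fast Congestion-Approximators and Approximate Max Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Fleischmann, Li, and Li (2025). In an undirected graph with polynomially bounded integer capacities, a laminar congestion-approximator of quality $O(\log^5 n)$ can be built in $O(m\log^9 n)$ time, and a $(1-\epsilon)$-approximate max flow can be found in $O(m\log^9 n+\epsilon^{-1}m\log^6 n)$ time. We keep their non-recursive, bottom-up plan, but never route a demand through the hierarchy. Instead, we write every cut as a cheap signed sum of sets from the hierarchy. This one identity bounds the quality and also controls the errors of all flow computations in the construction.

## 1 Introduction

Given an undirected capacitated graph and a demand at each vertex, the maximum flow problem asks for a routing of least congestion. Sherman [She13, She17] reduced its approximate version to finding a *congestion-approximator*. This is a small family of cuts that predicts the optimal congestion of every demand up to a factor called its quality. Fast constructions of such families themselves call approximate max flow [RST14], and there are two known ways to break the circle in near-linear time.

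1. Peng [Pen16] recurses on smaller graphs. The best bounds we know are also recursive: Vaughn [Vau26] obtains quality $O(\log^2 n\log\log n)$ in time $O(m\log^2n+n\log^7n\log\log n)$. That proof combines forest contraction, sparsification, a nested hierarchy, fair cuts, and a cut player analyzed through trace powers and mutual information.
2. Li, Rao, and Wang [LRW25] build a hierarchy of weak expander decompositions from the bottom up, solving the flow problems of each level with the levels below it. Fleischmann, Li, and Li [FLL25] refine this approach to obtain the theorem studied here. Wice [Wic26, Appendix B] gives a variant in rational arithmetic that relies on their routing lemma.

Much of the work in the bottom-up proofs goes into turning the error of an approximate flow back into a flow in the graph. We show that this is unnecessary. Our proof makes three changes.

1. We analyze the hierarchy by rounding a cut one level at a time. This replaces the multi-level routing argument and its algorithmic implementation.
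2. We leave flow errors unrouted. The matching player moves them along an auxiliary forest, and the trimming step absorbs them into a cut inequality.
3. Our cut-matching game splits at the median and slightly shrinks unmatched weight. It needs no asymmetric splitting lemma, progress counters, or inactive clusters.

**Theorem 1.1** (Informal version of Corollary 7.2). *For an undirected graph with polynomially bounded integer capacities, a laminar congestion-approximator of quality $O(\log^5n)$ can be computed with high probability in $O(m\log^9n)$ time. A $(1-\epsilon)$-approximate max flow can be computed with high probability in $O(m\log^9n+\epsilon^{-1}m\log^6n)$ time.*

These are the bounds stated in [FLL25], without the $\log\log n$ factor. Vaughn [Vau26] quotes that paper's running time with exponent $12$; we prove exponent $9$. Our aim is simplicity, and we do not match Vaughn's own bounds. Apart from textbook facts, we use only two outside results, both also used in [FLL25]: a solver for box-simplex games [JT23] and path decomposition by dynamic trees [ST83].

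## 2 Technical Overview

**Weak expander decompositions.** Let $d(v)$ be the capacity of the edges at $v$ that are cut by the current top level. We seek a partition that cuts little capacity and in whose clusters most of $d$ is well connected. We play the cut-matching game of [KRV09] in all clusters at once, and continue on both sides of each sparse cut. This is the warm start of [FLL25].

Matched weight lowers the usual variance potential by averaging. Unmatched weight lowers it because we discard a $\Theta(1/\log n)$ fraction of that weight. This rule is a relative of the attenuation in [Vau26], which discards mass at vertices with large scores.

**Cuts in place of routings.** As in [LRW25], our family $\mathcal C$ consists of common refinements of the levels. As in [FLL25], each level may leave the previous clusters in place on an exceptional set. We show that every set $S$ satisfies
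$$\mathbf 1_S=\mathbf 1_{S^*}+\sum_{C\in\mathcal C}y_C\mathbf 1_C,\qquad \sum_{C\in\mathcal C}|y_C|\,\delta C\le Q\,\delta S .$$
Here $\delta$ denotes cut capacity, $S^*$ is a union of top-level clusters, and $Q=O(\log^5n)$. Such representations are the linear programming dual of congestion approximation; see [Wic26, Section 3.2]. We construct one directly. For a cut-based analysis of nested hierarchies, see [RS14].

**Flow errors.** In time $O(mQ\log n)$, Sherman's method finds a flow whose conservation error on each set of $\mathcal C$ is a $1/Q$ fraction of that set's capacity. We carry this error on the forest of $\mathcal C$, restricted to each cluster of the game. By the identity above, the forest carries at most a constant times as much matched weight across a cut as the graph can. The game needs nothing more. Adding auxiliary edges from a hierarchy is similar in spirit to the shortcut graphs of [BBL+25].

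Each level ends with a trimming step [SW19]. For this we adapt the residual-graph iteration for fair cuts from [LL25] and [FLL25, Appendix A], including the latter's removal of overloaded sets. We need only a cut inequality from this step, so its flow is never repaired.

## 3 Organization of the Paper

Section 4 fixes notation and tools. Section 5 gives the weak expander decomposition, assuming a matching oracle. Section 6 proves the signed-sum identity. Section 7 uses it to implement the oracle and the trimming step, and proves the main theorem. The appendices derive two standard consequences of the box-simplex solver.

## 4 Preliminaries

**Graphs.** The graph $G=(V,E,c)$ has $n\ge2$ vertices, $m$ edges, and integer capacities in $[1,W]$. It is simple and, by treating components separately, connected. For $x\in\mathbb R^V$ we write $x(S)=\sum_{v\in S}x(v)$. Arithmetic on reals has unit cost.

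The capacity of the edges leaving $S$ is $\delta S$. The parts of a partition $\mathcal A$ of $V$ are its *clusters*. We write $\deg_{\partial\mathcal A}(v)$ for the capacity of the intercluster edges at $v$. We write $\delta_{\mathcal A}S$ for the capacity of the edges that leave $S$ but stay inside a cluster. Thus
$$\delta S\le\deg_{\partial\mathcal A}(S)+\delta_{\mathcal A}S.\tag{1}$$

**Parameters.** Fix a constant $c_0\ge4$ and let $\Lambda=\lceil c_0\log_2(nW)\rceil$, so that the total weighted degree is at most $2^\Lambda$. Set
$$\kappa=20000\Lambda,\qquad T=128\kappa\Lambda,\qquad\alpha=9\kappa T,\qquad L=3\Lambda,\qquad Q=20\alpha L^2 .$$
Then $T=\Theta(\Lambda^2)$, $\alpha=\Theta(\Lambda^3)$, and $Q=\Theta(\Lambda^5)$.

**Congestion-approximators.** A *demand* is a vector with sum zero. A family $\mathcal C$ is a *congestion-approximator of quality $q$* if every demand $b$ with $|b(C)|\le\delta C$ for all $C\in\mathcal C$ can be routed with congestion $q$. By max-flow min-cut, the least congestion needed to route $b$ is
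$$\operatorname{opt}(b)=\max_{\emptyset\ne S\subsetneq V}|b(S)|/\delta S.$$
Laminar families are stored as forests.

**Flow.** A *network* is a directed multigraph with arc capacities. All our networks have $O(m)$ nodes and arcs. A *pseudoflow* $f$ gives each arc a value between zero and its capacity, with no conservation requirement. For a node set $K$, let $\operatorname{out}_f(K)$ be the net flow out of $K$. Let $\operatorname{cap}(K)$ be the total capacity of the arcs with exactly one end in $K$.

A pseudoflow decomposes into cycles and $O(m)$ weighted paths that run from nodes of positive net outflow to nodes of negative net outflow. Dynamic trees give the weights and the first and last arcs of these paths in $O(m\Lambda)$ total time [ST83].

The next lemma is the usual form of Sherman's method [She17, LL25]. Appendix A derives it from [JT23].

**Lemma 4.1.** *Given a network, a demand $b$ on its nodes, a laminar family $\mathcal K$ of node sets, and $0<\eta\le1$, we can find one of the following in $O(m\Lambda/\eta)$ time:*

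1. *a set $X$ such that $b(X)$ exceeds the capacity of the arcs leaving $X$;*
2. *a pseudoflow $f$ with $|b(K)-\operatorname{out}_f(K)|\le\eta\operatorname{cap}(K)$ for all $K\in\mathcal K$.*

A call with *target* $\tau\ge0$ uses $b=\tau(\mathbf 1_s-\mathbf 1_t)$. The first outcome is then an $s$–$t$ cut of capacity less than $\tau$.

## 5 A Simpler Algorithm for Weak Expander Decomposition

The input is a weighting $d\in\mathbb Z_{\ge0}^V$ with $1\le d(V)\le2^\Lambda$. We maintain a partition $\mathcal A$, weights $0\le w\le d$, and, implicitly, a vector $F_v\in\mathbb R^V$ for each vertex. Initially $\mathcal A=\{V\}$, $w=d$, and $F_v=\mathbf 1_v$. We play $T$ rounds of the following game.

**Cut player.** Draw $g\in\{\pm1\}^V$ uniformly. In each cluster, sort the vertices by $\langle F_v,g\rangle$. Write $w=w^-+w^+$, where $w^-$ is the first half of each cluster's weight in this order and $w^+$ is the second half. One vertex per cluster may have its weight divided.

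**Matching player.** Call the following oracle, which is implemented in Section 7.1.

**Oracle 5.1.** *The input is a partition $\mathcal A$ and weights $w^-,w^+\ge0$ with $w^-+w^+\le d$ and $w^-(A)=w^+(A)$ for all $A\in\mathcal A$. The output is a set $Z\subseteq V$ and a matrix $M\in\mathbb R_{\ge0}^{V\times V}$. The matrix has $O(m)$ nonzero entries, all on pairs within a cluster. Its row sums are at most $w^-$ and its column sums are at most $w^+$. With*
$$\mu=\sum_{A\in\mathcal A}\min\{d(A\cap Z),\,d(A\setminus Z)\},$$
*the following hold.*

1. $\delta_{\mathcal A}Z\le\mu/\kappa$.
2. *The entries of $M$ sum to at least $w^-(V)-\mu-2d(V)/\kappa$.*
3. *For every $S\subseteq V$, the pairs separated by $S$ have total $M$-weight at most $5\kappa\,\delta S$.*
4. *The call takes $O\big((1+\kappa\mu/d(V))\,mQ\Lambda\big)$ time.*

**Update.** Let $\bar M=M+M^\top$, and let $r(v)=w(v)-\sum_u\bar M(u,v)\ge0$ be the unmatched weight at $v$. The new weights and vectors are given by
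$$w'=w-\frac r\kappa,\qquad w'(v)F'_v=\Big(1-\frac1\kappa\Big)r(v)F_v+\sum_u\bar M(u,v)\frac{F_u+F_v}2.\tag{2}$$
The coefficients on the right sum to $w'(v)$, so $F_v'$ is a convex combination. If $w(v)=0$, we leave $F_v$ unchanged. Finally, split each cluster $A$ into $A\cap Z$ and $A\setminus Z$, discarding empty sets.

**Convergence analysis.** Let $\bar F_A$ be the $w$-weighted mean of the vectors in cluster $A$, or zero if $w(A)=0$. For $v\in A$ put $z_v=F_v-\bar F_A$, and define
$$\Psi=\sum_vw(v)\|z_v\|^2 .$$

**Lemma 5.2.** *Conditioned on the state before a round, the new potential satisfies $\mathbb E[\Psi']\le(1-\frac1{32\kappa})\Psi$.*

*Proof.* A weighted mean minimizes the weighted sum of squared distances. So we may bound $\Psi'$ from above by measuring each $F'_v$ from the old mean of its old cluster. Apply convexity to (2), together with the identity
$$2\Big\|\frac{z_u+z_v}2\Big\|^2=\|z_u\|^2+\|z_v\|^2-\frac12\|z_u-z_v\|^2.$$
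This gives
$$\Psi-\Psi'\ge\frac12\sum_{u,v}M(u,v)\|z_u-z_v\|^2+\frac1\kappa\sum_vr(v)\|z_v\|^2.\tag{3}$$

Let $p_v=\langle z_v,g\rangle$. Pair up the unmatched weight arbitrarily within each cluster. This gives a matrix $M'\ge0$ such that $M+M'$ has row sums $w^-$ and column sums $w^+$. In a cluster $A$, the values $p_v$ have weighted mean zero. Also, some $\zeta$ satisfies $p_u\le\zeta\le p_v$ whenever $u,v\in A$ and $w^-(u),w^+(v)>0$. Hence
$$\sum_{v\in A}w(v)p_v^2\le\sum_{v\in A}w(v)(p_v-\zeta)^2\le\sum_{u,v\in A}(M+M')(u,v)\,(p_u-p_v)^2 .$$
Use $(p_u-p_v)^2\le2p_u^2+2p_v^2$ on the pairs of $M'$, and sum over the clusters:
$$\sum_vw(v)p_v^2\le\sum_{u,v}M(u,v)(p_u-p_v)^2+2\sum_vr(v)p_v^2.\tag{4}$$

The left side has expectation $\Psi$. On the right, $M$ and $r$ depend on $g$, so we truncate. For a fixed vector $z$, Hoeffding's inequality gives $\Pr[\langle z,g\rangle^2>x\|z\|^2]\le2e^{-x/2}$. Integrating over $x\ge\lambda$,
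$$\mathbb E\big(\langle z,g\rangle^2-\lambda\|z\|^2\big)_+\le4e^{-\lambda/2}\|z\|^2 .$$
In (4), replace $(p_u-p_v)^2$ by $\kappa\|z_u-z_v\|^2$, and replace $p_v^2$ on the right by $8\|z_v\|^2$. We have $r\le w$ and $M(u,v)\le\min\{w(u),w(v)\}$, and
$$\sum_{u,v}\min\{w(u),w(v)\}\,\|z_u-z_v\|^2\le4n\Psi.$$
So the replacements lose at most $(16ne^{-\kappa/2}+8e^{-4})\Psi\le\Psi/2$ in expectation. Together with (3), this yields
$$\frac\Psi2\le\mathbb E\Big[\kappa\sum_{u,v}M(u,v)\|z_u-z_v\|^2+16\sum_vr(v)\|z_v\|^2\Big]\le16\kappa\,\mathbb E[\Psi-\Psi'].\qquad\blacksquare$$

**Lemma 5.3.** *After $T$ rounds, every $S\subseteq V$ satisfies $\sum_vw(v)\,|\mathbf 1_S(v)-F_v(S)|\le5\kappa T\,\delta S$.*

*Proof.* Let $\xi_v=|\mathbf 1_S(v)-F_v(S)|$, which is initially zero. We have
$$\Big|\mathbf 1_S(v)-\frac{F_u(S)+F_v(S)}2\Big|\le\frac{\xi_u+\xi_v+|\mathbf 1_S(u)-\mathbf 1_S(v)|}2 .$$
By (2), one round therefore increases $\sum_vw(v)\xi_v$ by at most $\sum_{u,v}M(u,v)|\mathbf 1_S(u)-\mathbf 1_S(v)|$. This is at most $5\kappa\,\delta S$ by property 3 of the oracle. ∎

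**Theorem 5.4** (Weak expander decomposition). *Given Oracle 5.1, the game takes $O(m\Lambda^8)$ time, and its output $(\mathcal A,w)$ has the following properties.*

1. $\deg_{\partial\mathcal A}(V)+(d-w)(V)\le d(V)/36$.
2. *With probability at least $1-2^{-2\Lambda}$, every $S\subseteq V$ satisfies*
$$\sum_{A\in\mathcal A}\min\{w(A\cap S),\,w(A\setminus S)\}\le6\kappa T\,\delta S .$$

*Proof.* When a vertex lies on the $d$-lighter side of a split, the $d$-weight of its cluster at least halves. This happens at most $\Lambda$ times to a vertex of positive weight. So the values $\mu$ sum to at most $\Lambda d(V)$ over the game.

The oracle calls thus take $O((T+\kappa\Lambda)mQ\Lambda)=O(m\Lambda^8)$ time in total. In each round we compute all $\langle F_v,g\rangle$ in $O(mT)$ time by replaying the updates (2) on the scalars $g(v)$. This and the sorting are within the time bound.

Property 1 of the oracle gives $\deg_{\partial\mathcal A}(V)\le2\Lambda d(V)/\kappa$. Property 2 gives $r(V)\le2\mu+4d(V)/\kappa$ in each round, so $(d-w)(V)\le(2\Lambda+4T/\kappa)\,d(V)/\kappa$. The two bounds add up to $516\Lambda d(V)/\kappa\le d(V)/36$.

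Initially $\Psi\le d(V)\le2^\Lambda$. By Lemma 5.2, the final potential has expectation at most $2^\Lambda e^{-4\Lambda}\le2^{-4\Lambda}$. By Markov's inequality it is at most $2^{-2\Lambda}$ with the stated probability. Assume this, and let $\emptyset\ne S\subsetneq V$, the other cases being trivial. Lemma 5.3 and Cauchy–Schwarz give
$$\begin{aligned}\sum_A\min\{w(A\cap S),w(A\setminus S)\}&\le\sum_A\sum_{v\in A}w(v)\,|\mathbf 1_S(v)-\bar F_A(S)|\\&\le5\kappa T\,\delta S+\sum_vw(v)|z_v(S)|\\&\le5\kappa T\,\delta S+\sqrt{n\,w(V)\,\Psi}.\end{aligned}$$
The last term is at most $1\le\delta S$. ∎

## 6 Sufficient Conditions for a Congestion-Approximator

Let $\mathcal P,\mathcal P'$ be partitions of $V$, with $d=\deg_{\partial\mathcal P}$ and $d'=\deg_{\partial\mathcal P'}$. We call $\mathcal P'$ a *successor* of $\mathcal P$ with *exceptional set* $U$ if each nonempty $C\cap U$ with $C\in\mathcal P$ is a cluster of $\mathcal P'$, and the following two conditions hold.

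- **Rounding.** For every $S\subseteq V$ there is $Y\subseteq V\setminus U$ such that $(S\triangle Y)\setminus U$ is a union of clusters of $\mathcal P'$ and $d(Y)+\delta Y\le\alpha\,\delta S$.
- **Domination.** Every $X\subseteq V$ satisfies $d'(X)+\frac12d(X\setminus U)\le d(X)+5\,\delta X$.

A *hierarchy* is a sequence $\mathcal P_0,\dots,\mathcal P_i$ with $i\le L$, where $\mathcal P_0$ consists of singletons and each $\mathcal P_{j+1}$ is a successor of $\mathcal P_j$, with exceptional set $U_j$. Write $d_j=\deg_{\partial\mathcal P_j}$. Let $\mathcal R_j$ be the common refinement of $\mathcal P_j,\dots,\mathcal P_i$, and let $\mathcal C=\bigcup_j\mathcal R_j$.

The family $\mathcal C$ is laminar and contains all singletons. Its maximal sets are the clusters of $\mathcal P_i$. In particular,
$$d_i(C)\le\delta C\qquad\text{for all }C\in\mathcal C.\tag{5}$$

**Theorem 6.1.** *For every hierarchy and every $S\subseteq V$, there are integers $y_C$ and a union $S^*$ of clusters of $\mathcal P_i$ such that*
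$$\mathbf 1_S=\mathbf 1_{S^*}+\sum_{C\in\mathcal C}y_C\mathbf 1_C\qquad\text{and}\qquad\sum_{C\in\mathcal C}|y_C|\,\delta C\le Q\,\delta S .$$

*Proof.* Let $D_j=\deg_{\partial\mathcal R_j}$, so that $D_0\ge D_1\ge\dots\ge D_i$. Consider an edge at $v$ that is cut by $\mathcal R_j$, and let $k\ge j$ be the last level at which $\mathcal P_k$ cuts it. If $k<i$, then $v\notin U_k$, because the cluster of a vertex in $U_k$ can only shrink in the next step. Hence, for every $X$,
$$D_j(X)\le d_i(X)+\sum_{k=j}^{i-1}d_k(X\setminus U_k)\le2d_j(X)+10L\,\delta X.\tag{6}$$
The second inequality follows by summing the domination condition over $k=j,\dots,i-1$.

Let $Y_j$ be the set that the rounding condition provides for $S$ at the step from $\mathcal P_j$ to $\mathcal P_{j+1}$. By (6), $D_j(Y_j)\le10L\alpha\,\delta S$. Define
$$S_0=S,\qquad S_{j+1}=(S_j\cap U_j)\cup\big((S\triangle Y_j)\setminus U_j\big),\qquad S^*=S_i .$$
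By induction, $S_j$ is a union of clusters of $\mathcal P_j$. So $\mathbf 1_{S_j}-\mathbf 1_{S_{j+1}}$ is constant on each cluster $C$ of $\mathcal R_j$, and such a cluster has $\delta C=D_j(C)$. Summing these differences gives the required identity, with
$$\sum_C|y_C|\,\delta C\le\sum_{j<i}D_j(S_j\triangle S_{j+1}).$$

Fix a vertex $v$. The steps $j$ with $v\in S_j\triangle S_{j+1}$ alternately move $v$ away from its original side and back. A move away at step $j$ requires $v\in Y_j$. The next move back costs no more, since $D_j(v)$ is nonincreasing in $j$. Therefore
$$\sum_{j<i}D_j(S_j\triangle S_{j+1})\le2\sum_{j<i}D_j(Y_j)\le20L^2\alpha\,\delta S=Q\,\delta S.\qquad\blacksquare$$

**Corollary 6.2.** *If $e\in\mathbb R^V$ satisfies $|e(C)|\le\delta C$ for all $C\in\mathcal C$, then $|e(S)|\le2Q\,\delta S+d_i(S)$ for all $S\subseteq V$. In particular, if $\mathcal P_i=\{V\}$, then $\mathcal C$ is a congestion-approximator of quality $2Q$.*

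*Proof.* Pairing the identity of Theorem 6.1 with $e$ gives $|e(S)|\le|e(S^*)|+Q\,\delta S$. Summing over the clusters of $\mathcal P_i$ in $S^*$ gives $|e(S^*)|\le d_i(S^*)$. Pairing the identity with $d_i$ and using (5) gives $d_i(S^*)\le d_i(S)+Q\,\delta S$. If $\mathcal P_i=\{V\}$, then $d_i=0$, and the last claim follows from max-flow min-cut. ∎

## 7 Building the Congestion-Approximator

We start from the singletons and add one level at a time.

**Theorem 7.1.** *Given a hierarchy $\mathcal P_0,\dots,\mathcal P_i$ with $\mathcal P_i\ne\{V\}$, we can compute a successor of $\mathcal P_i$ whose exceptional set $U$ satisfies $d_i(U)\le d_i(V)/2$. The algorithm takes $O(m\Lambda^8)$ time and succeeds with probability at least $1-2^{-2\Lambda}$.*

**Corollary 7.2.** *Let $G$ have integer capacities in $[1,W]$. With high probability, we can compute a laminar congestion-approximator of quality $O(\log^5(nW))$ in $O(m\log^9(nW))$ time. For $0<\epsilon<1$, we can then compute a $(1-\epsilon)$-approximate max flow, or route a given demand $b$ with congestion at most $(1+\epsilon)\operatorname{opt}(b)$, in total time*
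$$O\big(m\log^9(nW)+\epsilon^{-1}m\log^6(nW)\big).$$

*Proof.* Apply Theorem 7.1 repeatedly, at most $L$ times. Domination with $X=V$ gives $d_{i+1}(V)\le\frac34d_i(V)$. Since $(3/4)^L2^\Lambda<1$, some $i\le L$ has $d_i=0$. As $G$ is connected, this means $\mathcal P_i=\{V\}$, and Corollary 6.2 gives quality $2Q$. The time is $O(m\Lambda^9)$, and the failure probability is at most $L2^{-2\Lambda}\le n^{-c_0}$. The claim about flows follows by Sherman's reduction, given as Lemma B.1. ∎

It remains to prove Theorem 7.1. Write $\mathcal P=\mathcal P_i$ and $d=d_i$. The forest of $\mathcal C$, and of each restriction of $\mathcal C$ used below, can be built in $O(n\Lambda^2)$ time by sorting the vertices by their cluster labels.

### 7.1 Matching Through the Forest

**Lemma 7.3.** *Given the hierarchy, Oracle 5.1 can be implemented for $d=d_i$.*

*Proof.* Form a network on $V\cup\{s,t\}$. Each edge inside a cluster of $\mathcal A$ becomes two opposite arcs, each with $\kappa$ times its capacity. Each vertex $v$ gets an arc $s\to v$ of capacity $w^-(v)$ and an arc $v\to t$ of capacity $w^+(v)$. Let $\mathcal K$ be the laminar family of nonempty sets $C\cap A$ with $C\in\mathcal C$ and $A\in\mathcal A$. By (5),
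$$\sum_{A\in\mathcal A}\operatorname{cap}(C\cap A)\le2\kappa\,\delta C+d(C)\le3\kappa\,\delta C\qquad\text{for all }C\in\mathcal C.\tag{7}$$

*The cut.* Put $\Delta=d(V)/\kappa$. Call Lemma 4.1 with family $\mathcal K\cup\{\{s\}\}$, accuracy $\eta=1/Q$, and targets
$$\tau_j=\max\{0,\,w^-(V)-j\Delta\},\qquad j=1,2,\dots,$$
until it returns a pseudoflow $f$. Let $k$ be the number of calls that returned a cut. Let $Z\cup\{s\}$ be the last such cut, with $Z=\emptyset$ if $k=0$. In either case its capacity satisfies
$$w^-(V\setminus Z)+w^+(Z)+\kappa\,\delta_{\mathcal A}Z\le w^-(V)-k\Delta .$$
In each cluster, $(w^--w^+)(A\cap Z)=(w^+-w^-)(A\setminus Z)$, and this is at most both $d(A\cap Z)$ and $d(A\setminus Z)$. Therefore
$$k\Delta+\kappa\,\delta_{\mathcal A}Z\le(w^--w^+)(Z)\le\mu .$$
This proves properties 1 and 4. It also shows that $\tau_{k+1}\ge w^-(V)-\mu-\Delta$.

*The matching.* Attach the forest of $\mathcal K$ to the network, identifying each leaf $\{v\}$ with $v$. Extend $f$ by sending $\operatorname{out}_f(K)$ units to each non-root node $K$ from its parent, where a negative amount goes the other way. This forest edge carries at most $\operatorname{cap}(K)/Q$.

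The children of an internal node partition it, so flow is now conserved everywhere except at $s$, $t$, and the roots. A root $K$ has net outflow $\operatorname{out}_f(K)$. The roots are the sets $C\cap A$ with $C\in\mathcal P$, so by (7) their absolute imbalances sum to at most $3\kappa d(V)/Q$. The flow out of $s$ is at least $\tau_{k+1}-d(V)/Q$.

Take a path decomposition. For each path $s,u,\dots,v,t$, add its weight to $M(u,v)$. No arc or forest edge joins different clusters of $\mathcal A$, so $u$ and $v$ share a cluster. The source and sink capacities bound the row and column sums. Since $Q\ge4\kappa^2$, the total weight is at least
$$\tau_{k+1}-4\kappa d(V)/Q\ge w^-(V)-\mu-2\Delta .$$
This proves property 2.

*Weight across a cut.* Fix $S$, and take $S^*$ and $y$ from Theorem 6.1. If $S$ separates $u$ from $v$, then it separates two vertices $x,x'$ that are consecutive among the vertices of $V$ on the path. There are two cases.

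- The path goes from $x$ to $x'$ along an arc of the network. Arcs of this kind have total capacity at most $2\kappa\,\delta S$.
- The path goes from $x$ to $x'$ through the forest. Then $x$ and $x'$ share a cluster $A\in\mathcal A$ and a cluster of $\mathcal P$, so $S^*$ does not separate them. Hence some $C$ with $y_C\ne0$ does, and the path uses the forest edge above $C\cap A$. By (7) and the integrality of $y$, all such edges together carry at most $\sum_C|y_C|\cdot3\kappa\,\delta C/Q\le3\kappa\,\delta S$.

Adding the two bounds proves property 3. ∎

### 7.2 Trimming

Let $(\mathcal A,w)$ be the output of Theorem 5.4. For a set $U\subseteq V$, let $\mathcal P'$ consist of the nonempty sets $C\cap U$ with $C\in\mathcal P$ and the nonempty sets $A\setminus U$ with $A\in\mathcal A$. Write $d'=\deg_{\partial\mathcal P'}$.

**Lemma 7.4.** *In $O(m\Lambda^8)$ time we can find $U$ with $d(U)\le d(V)/2$ such that*
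$$(d-w)(Y)+d'(Y)\le\tfrac14d(Y)+2\,\delta_{\mathcal P'}Y\qquad\text{for all }Y\subseteq V\setminus U.\tag{8}$$

*Proof.* Let $a=\deg_{\partial\mathcal A}+d-w$, so that $a(V)\le d(V)/36$. Form a network in which each edge inside a cluster of $\mathcal A$ becomes two opposite arcs, each with the edge's capacity. Add arcs $s\to v$ of capacity $a(v)$ and $v\to t$ of capacity $d(v)/9$.

We maintain a pseudoflow $f$, initially zero, and a growing set $U$, initially empty. Let $\Phi$ be the total residual capacity leaving $U\cup\{s\}$. Initially $\Phi=a(V)$. We perform $6\Lambda$ steps, each of which multiplies $\Phi$ by at most $7/8$.

*One step.* In the residual network of $f$, contract $U$ into $s$ and delete all arcs entering $s$. Let $\sigma(v)$ be the capacity from $s$ to $v\in V\setminus U$, and put $\sigma=0$ on $U$. For $C\in\mathcal C$, the other arcs with exactly one end in $C\setminus U$ have total capacity at most $2\,\delta C+d(C)/9\le3\,\delta C$.

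Call $C\in\mathcal C$ *heavy* if $\sigma(C)>6\,\delta C$. Let $H$ be the union of the heavy sets, which is the disjoint union of the maximal ones. If $\sigma(H)\ge\Phi/2$, add $H$ to $U$ and end the step. This lowers $\Phi$ by at least $\sigma(H)/2\ge\Phi/4$.

Otherwise, delete the arcs from $s$ to $H$ for this step. Now $\operatorname{cap}(C\setminus U)\le9\,\delta C$ for every $C\in\mathcal C$. Call Lemma 4.1 with target $\Phi/4$, accuracy $\eta=1/(4000\Lambda Q)$, and family $\{C\setminus U:C\in\mathcal C\}\cup\{\{s\}\}$.

- If it returns a cut, add the vertices on the source side to $U$. Counting the deleted arcs, the new value of $\Phi$ is at most $\Phi/4+\Phi/2$.
- If it returns a pseudoflow $h$, augment $f$ by $h$. This lowers $\Phi$ by exactly $\operatorname{out}_h(s)\ge\Phi/4-\eta\Phi\ge\Phi/8$. Record the error vector $e_h$, equal to $\operatorname{out}_h(v)$ for $v\in V\setminus U$ and zero on $U$. It satisfies $|e_h(C)|\le9\eta\,\delta C$ for all $C\in\mathcal C$.

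All steps together take $O(\Lambda\cdot m\Lambda/\eta)=O(m\Lambda^8)$ time. At the end, $\Phi\le2^{-\Lambda}a(V)\le1/36$. The sum $e$ of the error vectors satisfies $|e(C)|\le54\Lambda\eta\,\delta C\le\delta C/(72Q)$ for all $C\in\mathcal C$. By Corollary 6.2,
$$|e(Y)|\le(\delta Y+d(Y))/36\qquad\text{for all }Y\subseteq V.\tag{9}$$

*The weight of $U$.* An augmentation raises the flow into $t$ by $\operatorname{out}_h(s)+e_h(V)$ and lowers $\Phi$ by $\operatorname{out}_h(s)$. The other steps only lower $\Phi$. So at the end, $\Phi$ plus the flow into $t$ is at most $a(V)+e(V)\le d(V)/18$. This sum includes both the flow and the unused capacity on every arc from $U$ to $t$. It is therefore at least $d(U)/9$, which gives $d(U)\le d(V)/2$.

*The cut inequality.* Let $\emptyset\ne Y\subseteq V\setminus U$. No vertex of $Y$ was ever contracted, so $\operatorname{out}_f(Y)=e(Y)$. The original arcs from $U\cup\{s\}$ into $Y$ have total capacity exactly $(d-w)(Y)+d'(Y)$. The net flow from $U\cup\{s\}$ to $Y$ falls short of this by at most $\Phi$. The net flow from $Y$ to all remaining nodes is at most $\delta_{\mathcal P'}Y+d(Y)/9$. Hence
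$$(d-w)(Y)+d'(Y)\le\delta_{\mathcal P'}Y+d(Y)/9+\Phi+|e(Y)| .$$
We have $\delta Y+d(Y)\ge1$, because $G$ is connected and $d(V)\ge1$. So (9) and (1) give
$$\Phi+|e(Y)|\le\frac{\delta Y+d(Y)}{18}\le\frac{d'(Y)+\delta_{\mathcal P'}Y+d(Y)}{18}.$$
Rearranging gives $(d-w)(Y)+d'(Y)\le\frac3{17}d(Y)+\frac{19}{17}\delta_{\mathcal P'}Y$, which implies (8). ∎

### 7.3 Proof of Theorem 7.1

Run Theorem 5.4 with the oracle of Lemma 7.3, then apply Lemma 7.4, and return $\mathcal P'$ and $U$. The running time and the bound on $d(U)$ are already proved. We assume property 2 of Theorem 5.4, which holds with the required probability, and check the two conditions for a successor.

**Rounding.** Given $S$, choose in each $A\in\mathcal A$ the $w$-lighter of $A\cap S$ and $A\setminus S$. Let $Y$ be the union of the chosen sets, with $U$ removed. Then $(S\triangle Y)\setminus U$ is a union of clusters $A\setminus U$. Moreover, $w(Y)\le6\kappa T\,\delta S$ and $\delta_{\mathcal P'}Y\le\delta S$. By (8),
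$$\tfrac34d(Y)+d'(Y)\le w(Y)+2\,\delta_{\mathcal P'}Y\le(6\kappa T+2)\,\delta S .$$
By (1), it follows that
$$d(Y)+\delta Y\le d(Y)+d'(Y)+\delta S\le(8\kappa T+4)\,\delta S\le\alpha\,\delta S.$$

**Domination.** Consider an edge $vu$ cut by $\mathcal P'$, with $v\in X\cap U$. If $u\in U$, the edge is also cut by $\mathcal P$. If $u\in X\setminus U$, it is counted in $d'(X\setminus U)$. Otherwise it leaves $X$. Thus
$$d'(X)\le d(X\cap U)+2d'(X\setminus U)+\delta X .$$
No cluster of $\mathcal P'$ meets both $U$ and its complement, so $\delta_{\mathcal P'}(X\setminus U)\le\delta X$. Applying (8) to $X\setminus U$ now gives
$$d'(X)\le d(X\cap U)+\tfrac12d(X\setminus U)+5\,\delta X,$$
which is the domination condition. ∎

## A Proof of Lemma 4.1

We use the following result on matrix games.

**Theorem A.1** ([JT23, Theorem 1 and its footnote]). *Let $B\in\mathbb R^{k\times l}$ have columns of $\ell_1$-norm at most $1$, let $h\in\mathbb R^l$, and let $0<\eta\le1$. Suppose that products with $B$, $B^\top$, and their entrywise absolute values take time $\mathcal T\ge k+l$. Consider the game*
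$$\min_{x\in[-1,1]^k}\ \max_{y\ge0,\ \|y\|_1=1}\ x^\top By-h^\top y .$$
*A pair $(x,y)$ with duality gap at most $\eta$ can be computed deterministically in $O(\mathcal T\log(l)/\eta)$ time.*

*Proof of Lemma 4.1.* Suppose some $K\in\mathcal K$ has $\operatorname{cap}(K)=0$. If $b(K)\ne0$, return $K$ or its complement. Otherwise discard $K$, whose constraint always holds. If no sets remain, return the zero pseudoflow.

Write the flow on an arc $j$ of capacity $\gamma_j$ as $\gamma_j(1+x_j)/2$, with $x_j\in[-1,1]$. For each $K\in\mathcal K$, the two functions
$$\pm\frac{b(K)-\operatorname{out}_f(K)}{\operatorname{cap}(K)}$$
are affine in $x$, and their linear parts have $\ell_1$-norm $1/2$. Apply Theorem A.1 with these functions as the columns.

Up to row and column scaling, the entry for an arc $u\to v$ and a set $K$ is $\mathbf 1_K(u)-\mathbf 1_K(v)$. Its absolute value is $\mathbf 1_K(u)+\mathbf 1_K(v)-2\cdot\mathbf 1[u,v\in K]$. The sets containing both $u$ and $v$ are the ancestors of the smallest such set, which we precompute as a lowest common ancestor. All four products therefore reduce to subtree sums or root-path sums in the forest. Hence $\mathcal T=O(m)$.

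If all the functions are at most $\eta$ at the returned $x$, we have the second outcome. Otherwise, the duality gap shows that their $y$-weighted average is positive for every pseudoflow. Define
$$\pi=\sum_K\frac{y_{K,+}-y_{K,-}}{\operatorname{cap}(K)}\,\mathbf 1_K,$$
and take the pseudoflow that saturates the arcs along which $\pi$ decreases and is zero elsewhere. Positivity for this pseudoflow says that
$$\langle\pi,b\rangle>\sum_{j=(u\to v)}\gamma_j\,(\pi(u)-\pi(v))_+ .$$
Let $X_\theta=\{v:\pi(v)>\theta\}$. Since $b$ sums to zero, the left side equals $\int b(X_\theta)\,d\theta$. The right side is the integral of the capacity leaving $X_\theta$. Some $X_\theta$ therefore gives the first outcome, and we find it by sorting $\pi$ and sweeping. ∎

## B From a Congestion-Approximator to a Flow

This reduction is due to Sherman [She13, She17]. We include it to account for every logarithmic factor.

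**Lemma B.1.** *Given a laminar congestion-approximator $\mathcal C$ of quality $q=2Q$, a demand $b$, and $0<\epsilon<1$, we can route $b$ with congestion at most $(1+\epsilon)\operatorname{opt}(b)$ in $O(m\Lambda^7+\epsilon^{-1}m\Lambda^6)$ time.*

*Proof.* Define $\mathrm{Test}(b,\lambda,\rho)$ for $0<\rho\le1$ as follows. Replace each edge by two opposite arcs with $\lambda$ times its capacity, and call Lemma 4.1 with family $\mathcal C$ and $\eta=\rho/(2q)$. This takes $O(mq\Lambda/\rho)$ time. Either it shows that $\operatorname{opt}(b)>\lambda$, or it returns a flow of congestion at most $\lambda$ whose residual demand $b'$ has $\operatorname{opt}(b')\le\rho\lambda$. In the second case $\operatorname{opt}(b)\le(1+\rho)\lambda$.

Assume $b\ne0$. We maintain an interval $[\ell,h]$ containing $\operatorname{opt}(b)$, starting from
$$\ell=\max_{C\in\mathcal C\setminus\{V\}}|b(C)|/\delta C,\qquad h=q\ell.$$
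While $h-\ell>\epsilon\ell$, run the test with $\lambda=\ell+(h-\ell)/3$ and $\rho=(h-\ell)/(3\lambda)$. Either outcome removes a third of the interval. We have $1/\rho=1+3\ell/(h-\ell)$. The ratio $\ell/(h-\ell)$ is below $1/\epsilon$ at every test and grows by a factor of at least $3/2$ between tests. So the values $1/\rho$ sum to $O(\log q+1/\epsilon)$.

Now $\operatorname{opt}(b)\le h\le(1+\epsilon)\operatorname{opt}(b)$. Hence $\mathrm{Test}(b,h,\epsilon)$ returns a flow, and its residual $b_0$ has $\operatorname{opt}(b_0)\le\epsilon h$. For $k=0,\dots,\Lambda-1$, the call $\mathrm{Test}(b_k,2^{-k}\epsilon h,1/2)$ likewise returns a flow, and its residual $b_{k+1}$ has $\operatorname{opt}(b_{k+1})\le2^{-k-1}\epsilon h$.

Route $b_\Lambda$ on any spanning tree. Every cut has capacity at most $2^\Lambda$ and every edge has capacity at least $1$, so this adds congestion at most $\epsilon h$. The sum of all these flows routes $b$ with congestion at most $(1+3\epsilon)h$. The total time is $O(mq\Lambda(\Lambda+1/\epsilon))$, and rescaling $\epsilon$ by a constant proves the lemma. ∎

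For an $s$–$t$ max flow, take $b=\mathbf 1_s-\mathbf 1_t$ and divide the resulting flow by its congestion. The result is feasible, and its value is at least $1/(1+\epsilon)\ge1-\epsilon$ times the maximum.
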